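\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Ward-constrained melonic flow without truncation:\\ fixed points and continuum limits for unequal quartic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the melonic sector of the just-renormalizable rank-5 tensorial group field theory with five independent quartic couplings, keeping the full momentum dependence of the propagator. Within a derivative expansion, Lahoche and Ousmane Samary found no reliable fixed point and little dependence on the number of interactions. We prove that, for any shape of the regulator, a Ward-compatible fixed point is Gaussian unless exactly three colors interact. This establishes their first conclusion for the fully colored model. The second conclusion fails. Let $n$ be the number of colors carrying the largest renormalized coupling $g>0$. For $n\le2$ there is no continuum limit. For $n\ge3$ there is one whenever $g\le g_*$, where $g_*\approx0.0137$ is explicit and optimal. Every continuum limit is asymptotically free if $n=4$ or $5$, and approaches a line of non-Gaussian scale-invariant solutions if $n=3$.
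\end{abstract}

\maketitle

\section{Introduction}

The functional renormalization group \cite{Wetterich,Morris} is widely used to look for phase transitions and continuum limits in tensorial group field theories. Truncations of the flow often display non-Gaussian fixed points \cite{BBO}. Lahoche and Ousmane Samary argued that these must be tested against the Ward identities of the broken unitary symmetry, and developed the effective vertex expansion (EVE) to close the flow in the melonic sector \cite{EVE}. In \cite{LOS} they reached two conclusions about the just-renormalizable quartic model of rank five. First, the flow has no acceptable non-Gaussian fixed point. Second, it is essentially the same whether one, two, three or five quartic interactions are present. Their computation uses the Litim regulator and a derivative expansion with a single wave function renormalization, and it omits effective vertices with disconnected boundary.

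For five equal couplings the model is asymptotically free in perturbation theory \cite{ART,Riv}, and Rivasseau and Vignes-Tourneret gave strong evidence that this persists nonperturbatively \cite{RVT}. The melonic two-point function obeys a closed equation \cite{OPVW}, which has been solved in a large-rank limit \cite{LOSd} and in rank three with one interaction \cite{Pascalie}. Color-dependent couplings and wave functions already appear in \cite{BGOS}. The closest nonperturbative study of unequal couplings is that of Juliano and Th\"urigen \cite{JT}, who found many candidate fixed points in a local potential approximation with one anomalous dimension per color.

Here we analyze the closed equation itself, with five independent couplings. We turn the first conclusion of \cite{LOS} into a theorem and show that the second is an artifact of the single wave function. The ultraviolet (UV) behavior is decided by the multiplicity $n$ of the largest coupling. In particular, a continuum limit requires three couplings to coincide exactly, so the generic model has none. The main tool is a comparison principle between colors that holds at any coupling.

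Two ideas are borrowed. We take as unknown the inverse of the dispersion relation, as Grosse, Hock and Wulkenhaar did for the noncommutative $\phi^4$ model \cite{GHW}. That model has a vanishing beta function \cite{DGMR} and a coupling-dependent exponent, and is the matrix counterpart of our case $n=3$. Our asymptotic analysis of that case is modeled on the method of Drasin and Shea for linear convolution equations \cite{DS}.

The paper is organized as follows. Section \ref{prelim} sets up the melonic equations and identifies the Ward constraint with a conservation law. Section \ref{fixed} treats the fixed points. Section \ref{number} decides when the continuum limit exists, and Section \ref{UV} determines its UV behavior. Section \ref{concl} discusses the results and their limits.

\section{Preliminaries}\label{prelim}

The field is a complex tensor $T_{\vec p}$ with five indices $|p_i|\le\Lambda$ and classical action
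\begin{equation}
S=\sum_{\vec p}\bar T_{\vec p}\Big(m_0^2+\sum_{i=1}^5Z_ip_i^2\Big)T_{\vec p}+\sum_{i=1}^5g_i^0\,\mathrm{Tr}\,B_i^2\,,\qquad (B_i)_{pp'}=\sum_qT_{p,q}\bar T_{p',q}\,.
\end{equation}
In any formula attached to the color $i$, the argument $(p,q)$ has $p$ in position $i$ and the four components of $q$ in the other positions. As in the autonomous regime of \cite{LOS}, momentum sums are replaced by integrals throughout.

Add a regulator $r_k(\vec p)$ to the kinetic term. In the symmetric phase, the melonic propagator and the reduced quartic vertex of color $i$ satisfy \cite{OPVW,LOS}
\begin{align}
G_k^{-1}(\vec p)&=m_0^2+r_k(\vec p)+\sum_i\Big[Z_ip_i^2+2g_i^0\int d^4q\,G_k(p_i,q)\Big]\,,\label{closed}\\
\pi^{(i)}_k(p)&=\frac{2g_i^0}{1+2g_i^0\int d^4q\,G_k^2(p,q)}\,.\label{chain}
\end{align}
We take these equations as the definition of the melonic sector. Equation \eqref{closed} resums all melonic two-point graphs at each $k$, so it includes the effect on the flow of all higher melonic vertices, connected or not. We write
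\begin{equation}
G_k^{-1}(\vec p)=m_k^2+r_k(\vec p)+\sum_iF_{i,k}(p_i)\,,\qquad F_{i,k}(0)=0\,.
\end{equation}
A color with $g_i^0=0$ has $F_{i,k}=Z_ip^2$.

\begin{proposition}\label{ward}
For $g_i^0\neq0$ let $\chi_{i,k}=1/\pi^{(i)}_k(0)$ and $\kappa_i=Z_i/(2g_i^0)$. Then $\kappa_i$ does not depend on $k$, and
\begin{equation}
\kappa_i\,p^2=\chi_{i,k}F_{i,k}(p)-\int d^4q\,\big[G_k(p,q)-G_k(0,q)+F_{i,k}(p)\,G_k^2(0,q)\big]\,.\label{master}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{closed}, $F_{i,k}(p)=Z_ip^2+2g_i^0\int d^4q\,[G_k(p,q)-G_k(0,q)]$. Divide by $2g_i^0$ and use \eqref{chain} in the form $1/(2g_i^0)=\chi_{i,k}-\int d^4q\,G_k^2(0,q)$.
\end{proof}

The subtractions in \eqref{master} allow us to set $\Lambda=\infty$. Its derivative with respect to $p^2$ at $p=0$ is the first Ward identity of \cite{LOS}. With the approximations and notation of that paper it reads
\begin{equation}
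2\kappa=\frac1{Z(k)}\Big[\frac1{\bar g}-\frac{\pi^2}{(1+\bar m^2)^2}\Big]\,,
\end{equation}
and their constraint between beta functions is exactly $k\,d\kappa/dk=0$. Thus \eqref{master} is the Ward constraint, integrated in $k$ and extended to all momenta.

We write $f\asymp f'$ when $f/f'$ is bounded above and below by positive constants. We set $h(u)=e^{-u}-1+u$, so that
\begin{equation}
\frac{x^2}{t^2(x+t)}=\int_0^\infty e^{-st}h(sx)\,ds\,,\qquad 0\le h(u)\le\min\{u^2/2,\;u(1-e^{-u})\}\,.\label{h}
\end{equation}
For $0<a<1$ and $2<\sigma<3$ we have
\begin{equation}
\int_0^\infty\frac{1-e^{-sx}}{s^{1+a}}\,ds=\frac{\Gamma(1-a)}a\,x^a\,,\qquad \int_0^\infty\frac{h(sx)}{s^\sigma}\,ds=\Gamma(1-\sigma)\,x^{\sigma-1}\,.\label{mellin}
\end{equation}
Finally we define
\begin{equation}
\gamma(a)=\frac{a}{8\pi\,\Gamma(1+a/2)^2\,\Gamma(1-a)}\,,\qquad g_*=\max_{0<a<1}\gamma(a)=\gamma(a_*)\,.
\end{equation}
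On $(0,1)$ the function $\ln\gamma$ is strictly concave and $\gamma$ vanishes at both ends. Each value in $(0,g_*)$ is therefore taken twice, once on each side of $a_*$. For orientation, $a_*\approx0.53$ and $g_*\approx0.0137$.

\section{Fixed points of the constrained flow}\label{fixed}

At a fixed point, all dependence on $k$ is absorbed by rescaling. We parametrize the flow so that $G_k^{-1}$ scales as $k^2$, and give each color its own exponent.

\begin{definition}\label{deffp}
Let $0\le\bar r(\vec p)\le C(1+|\vec p|)^{-5}$. A Ward-compatible fixed point consists of a set $I$ of interacting colors, exponents $\nu_i>0$, and a family
\[
r_k(\vec p)=k^2\bar r\Big(\frac{p_1}{k^{\nu_1}},\dots,\frac{p_5}{k^{\nu_5}}\Big),\quad m_k^2=k^2\bar m^2,\quad F_{i,k}(p)=k^2\bar F_i\Big(\frac p{k^{\nu_i}}\Big),\quad \chi_{i,k}=k^{2\sigma_i-4}\bar\chi_i\,,
\]
with $\sigma_i=\frac12\sum_{j\ne i}\nu_j$ and $\bar F_i$ even and continuous, such that:
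\begin{itemize}
\item[(a)] $G_k$ is positive and bounded for each $k>0$.
\item[(b)] For $i\in I$, equation \eqref{master} holds with $\Lambda=\infty$ and an absolutely convergent integral. For $j\notin I$, $F_{j,k}=Z_jp^2$. The constants $\kappa_i$ and $Z_j$ do not depend on $k$.
\item[(c)] For $p\ne0$, $F_{i,k}(p)$ has a finite positive limit as $k\to0$.
\end{itemize}
It is Gaussian if $I$ is empty.
\end{definition}

Condition (c) says that the regulator can be removed. No sign is imposed on $\bar m^2$, $\bar\chi_i$ or $\kappa_i$. In the convention of \cite{LOS} the anomalous dimension is $\eta_i=2/\nu_i-2$, so $\nu_i>0$ is their bound $\eta>-2$.

\begin{theorem}\label{thfp}
A non-Gaussian Ward-compatible fixed point has exactly three interacting colors, say $I=\{1,2,3\}$. They share an exponent $\nu_i=a\in(0,1)\cup(1,2)$, and for every regulator
\begin{equation}
(8\kappa_1\kappa_2\kappa_3)^{-1/3}(Z_4Z_5)^{-1/2}=\gamma(a)\,.\label{line}
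\end{equation}
In particular, every color-symmetric fixed point is Gaussian.
\end{theorem}

\begin{proof}
Fix $i\in I$, set $k=1$ and drop the bars. By (c) there are $b_j>0$ with $p^2\sim b_jF_j(p)^{\nu_j}$ as $|p|\to\infty$. Put $x=F_i(p)$, $t(q)=m^2+\sum_{j\ne i}F_j(q_j)$ and $t_+=\max(t,1)$. Then $t=t_+$ outside a bounded set, and as $s\to0$
\[
w(s):=\int d^4q\,e^{-st_+}\sim W_i\,s^{-\sigma_i}\,,\qquad W_i=\prod_{j\neq i}2\sqrt{b_j}\,\Gamma(1+\nu_j/2)\,.
\]
The propagator is bounded, and $r(p,\cdot)$ is bounded in $L^1(\mathbb R^4)$ uniformly in $p$. Hence $G(0,q)-t_+^{-1}$ and $G^2(0,q)-t_+^{-2}$ are integrable, and $G(p,q)-(x+t_+)^{-1}\to0$ in $L^1$ as $|p|\to\infty$. By \eqref{h}, equation \eqref{master} becomes
\begin{equation}
\kappa_ip^2=\lambda x-J(x)+O(1)\,,\qquad J(x)=\int_0^\infty w(s)h(sx)\,ds\,,\label{largep}
\end{equation}
for some constant $\lambda$. Convergence requires $\sigma_i<3$. If $\sigma_i=2$, then $J\sim W_ix\ln x$. If $\sigma_i\in(1,2)\cup(2,3)$, rescaling $s$ and using \eqref{mellin} gives
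\begin{equation}
J(x)=\mathrm{const}\cdot x+\big(W_i\Gamma(1-\sigma_i)+o(1)\big)x^{\sigma_i-1}\,.\label{Jasym}
\end{equation}

We first show that $\kappa_i\neq0$. If $\sigma_i\ge2$, this follows from \eqref{largep} because $J(x)/x\to\infty$. If $\sigma_i<2$, then $G^2(0,q)$ is integrable and \eqref{master} reads
\[
\kappa_ip^2=\lambda'x+\int d^4q\,[G(0,q)-G(p,q)]\,.
\]
By the $L^1$ estimates above, this integral is $o(x)$ and tends to $\int d^4q\,G(0,q)\in(0,\infty]$. The right side therefore cannot vanish identically, whatever $\lambda'$ is.

At fixed $p/k^{\nu_i}$, the two sides of \eqref{master} scale as $k^{2\nu_i}$ and $k^{2\sigma_i-2}$. Since $\kappa_i\ne0$, we get $\sigma_i=1+\nu_i$, and so $\nu_i<2$. The value $\nu_i=1$ is impossible, since then $p^2\asymp x$ while $J\asymp x\ln x$.

The relation $\sigma_i=1+\nu_i$ says that $\sum_j\nu_j=2+3\nu_i$. All interacting colors thus share one exponent $a\neq1$. The other colors have $\nu_j=1$ and $b_j=1/Z_j$. Hence $|I|a+5-|I|=2+3a$, that is,
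\[
(|I|-3)(a-1)=0\,,
\]
and $|I|=3$.

Finally insert \eqref{Jasym} in \eqref{largep}. The term linear in $x$ must vanish if $a<1$ and is negligible if $a>1$. Therefore $\kappa_ib_i=-W_i\Gamma(-a)$. For $i=1$ this is $2\kappa_1b_1=\sqrt{b_2b_3}\,/\,(\gamma(a)\sqrt{Z_4Z_5})$. Multiplying the three such relations eliminates the $b_i$ and gives \eqref{line}.
\end{proof}

The exception is real. For $0<a<1$, $b>0$ and $g=\gamma(a)$, the first integral in \eqref{mellin} shows that
\begin{equation}
G^{-1}(\vec p)=\sum_{i=1}^3(p_i^2/b)^{1/a}+p_4^2+p_5^2\label{scaling}
\end{equation}
satisfies $p^2=2g\int d^4q\,[G(0,q)-G(p,q)]$ for $i=1,2,3$. This is the closed equation without regulator, with $1/g_i^0\to0$ and $\kappa_i=1/(2g)$. We thus have a line of exact scale-invariant solutions, with $\eta=2/a-2$ in three colors. Near $a=1$ this gives $\eta\approx4\pi^2g$, the one-loop value of \cite{LOS}.

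\section{Influence of the number of interactions}\label{number}

\subsection{The renormalized closed equation}

We now remove the regulator, drop the index $k$, and impose the conditions
\begin{equation}
G^{-1}(\vec0)=m^2>0\,,\qquad \frac{dF_i}{dp^2}(0)=1\,,\qquad \pi^{(i)}(0)=2g_i\ge0\,.\label{rc}
\end{equation}
Put $t(q)=G^{-1}(0,q)$. Equation \eqref{master} gives $\kappa_i=1/(2g_i)$, that is $g_i^0=Z_ig_i$, and becomes
\begin{equation}
p^2=R_i\big(F_i(p)\big)\,,\qquad R_i(x):=x-2g_i\int d^4q\,\frac{x^2}{t^2(x+t)}\,.\label{ren}
\end{equation}
This also holds for $g_i=0$. We assume $g:=\max_ig_i>0$. A color is \emph{leading} if $g_i=g$, and $n$ is the number of leading colors.

\begin{definition}
A \emph{continuum solution} is a positive propagator $G^{-1}=m^2+\sum_iF_i(p_i)$ on $\mathbb R^5$ that satisfies \eqref{ren} for all $p$, with $\Lambda=\infty$. A \emph{stable cutoff theory} is a bare action with $\Lambda<\infty$, $Z_i>0$ and $g_i^0\geq0$, together with a positive solution of \eqref{closed} at $r_k=0$ that satisfies \eqref{rc}.
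\end{definition}

\begin{theorem}\label{thex}
Let $m>0$.
\begin{itemize}
\item[(i)] If $n\le2$, there is no continuum solution, and no stable cutoff theory for $\Lambda$ large enough.
\item[(ii)] If $n\ge3$ and $g\le g_*$, a stable cutoff theory exists for every $\Lambda$. Along a subsequence of any sequence $\Lambda\to\infty$, the propagators converge pointwise to a continuum solution. This solution is unique if $g<3/(80\pi^2)$.
\item[(iii)] For the couplings $(g,g,g,0,0)$, a continuum solution exists if and only if $g\le g_*$.
\end{itemize}
\end{theorem}

The rest of this section proves (i) and (ii). Part (iii) is completed in Section \ref{UV}.

Positivity of $G$ and \eqref{ren} give $F_i(p)\ge p^2$, and $R_i$ is concave on $[0,\infty)$. In a continuum solution $R_i$ is unbounded above. In a stable cutoff theory $R_i'(\infty)=1/Z_i>0$, by \eqref{chain}. In both cases $R_i$ is an increasing bijection of $[0,\infty)$, and $F_i(p)=R_i^{-1}(p^2)$.

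Introduce the heat kernels $\theta_j(s)=\int_{-\Lambda}^\Lambda e^{-sF_j(p)}dp$. The set $\{F_j\le x\}$ has length $2\min(\sqrt{R_j(x)},\Lambda)$. Using \eqref{h}, we obtain a closed system for the $R_i$:
\begin{align}
R_i(x)&=x-\int_0^\infty\ell_i(s)h(sx)\,ds\,,\qquad \ell_i(s)=2g_i\,e^{-sm^2}\prod_{j\ne i}\theta_j(s)\,,\label{sys1}\\
\theta_j(s)&=2s\int_0^\infty e^{-sx}\sqrt{\min(R_j(x),\Lambda^2)}\;dx\,.\label{sys2}
\end{align}
We call a solution \emph{admissible} if every $R_i$ is nondecreasing. Then $R_i$ is concave, $R_i'(0)=1$ and $0<R_i(x)\le x$ for $x>0$. The functions $\theta_j$ are nonincreasing, and
\begin{equation}
\theta_j\le\sqrt{\pi/s}\,,\qquad \ell_i\le2\pi^2g_i\,s^{-2}e^{-sm^2}\,.\label{dom}
\end{equation}
Moreover $c_i:=R_i'(\infty)=1-\int s\ell_i\,ds\ge0$, so that
\begin{equation}
R_i(x)=c_ix+\int_0^\infty\ell_i(s)(1-e^{-sx})\,ds\,.\label{bern}
\end{equation}

These steps can be reversed. Continuum solutions are the admissible solutions with $\Lambda=\infty$ and all $R_i$ unbounded. Stable cutoff theories are those with $\Lambda<\infty$ and all $c_i>0$. Their bare parameters are $Z_i=1/c_i$ and $g_i^0=Z_ig_i$, with $m_0^2$ read from \eqref{closed} at $\vec p=0$.

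\subsection{Comparison between colors}

\begin{lemma}\label{comp}
In any admissible solution, with or without cutoff, $g_i\ge g_j$ and $g_i>0$ imply
\[
R_i\le R_j\,,\qquad 1-c_j\le\frac{g_j}{g_i}\,(1-c_i)\,.
\]
In particular, colors with equal couplings have equal functions $R$.
\end{lemma}

\begin{proof}
The case $g_j=0$ is trivial. Otherwise let
\[
K=\sup_{x>0}\frac{R_i(x)-R_j(x)}{xR_j(x)}\,.
\]
This is finite, because $R_i-R_j\le x-R_j\le\min(x,Cx^2)$ and $R_j(x)\ge R_j(1)\min(x,1)$. Suppose that $K>0$. Then $R_i\le(1+Kx)R_j$, and \eqref{sys2} gives
\[
\frac{\theta_i(s)}{\theta_j(s)}-1\le\frac K2\,\langle x\rangle_s\,,
\]
where the mean is taken with the density proportional to $e^{-sx}\sqrt{\min(R_j,\Lambda^2)}$. This density is $e^{-sx}\sqrt x$ times a nonincreasing function. Its mean is therefore at most that of $e^{-sx}\sqrt x$, which is $3/(2s)$.

Since $\ell_i/\ell_j=g_i\theta_j/(g_j\theta_i)\ge\theta_j/\theta_i$, we get
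\[
\ell_j-\ell_i\le\ell_j\Big(1-\frac{\theta_j}{\theta_i}\Big)\le\ell_j\Big(\frac{\theta_i}{\theta_j}-1\Big)\le\frac{3K}{4s}\,\ell_j\,.
\]
By \eqref{sys1}, \eqref{h} and \eqref{bern},
\[
R_i(x)-R_j(x)\le\frac{3K}4\int_0^\infty\ell_j(s)\frac{h(sx)}s\,ds\le\frac{3K}4\,x\int_0^\infty\ell_j(s)(1-e^{-sx})\,ds\le\frac{3K}4\,xR_j(x)\,.
\]
Thus $K\le3K/4$, a contradiction. Hence $R_i\le R_j$, so $\theta_i\le\theta_j$ and $\ell_j\le(g_j/g_i)\ell_i$. Integrating against $s$ gives the second inequality.
\end{proof}

We write $R,\theta,\ell,c$ for the quantities common to the leading colors. The others satisfy $c_j\ge1-g_j/g>0$. In a stable cutoff theory this is the bound $Z_j\le g/(g-g_j)$, uniform in $\Lambda$. We define
\begin{equation}
\hat g=g\prod_{j:\;g_j<g}\sqrt{c_j}\;\in(0,g]\,,
\end{equation}
together with
\[
z(x)=\frac{R(x)}x\,,\quad y(s)=s^2\ell(s)\,,\quad\Phi(s)=\sqrt{\frac s\pi}\,\theta(s)\,,\quad M(s)=\int_0^su\,\ell(u)\,du\,,\quad N(s)=\int_s^\infty\ell(u)\,du\,.
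\]

\begin{lemma}\label{basic}
An admissible solution with $\Lambda=\infty$ has $n\ge3$ and $c=0$. As $s\to0$,
\begin{equation}
y(s)\sim2\pi^2\hat g\,\Phi(s)^{n-1}\,,\qquad\Phi(s)^2\asymp z(1/s)\asymp M(s)+sN(s)\,.\label{uvbasic}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys2}, $\Phi(s)$ is the mean of $\sqrt{z(u/s)}$ for the probability density proportional to $\sqrt u\,e^{-u}$. Since $z$ is nonincreasing and $xz$ is nondecreasing,
\begin{equation}
\min(1,1/u)\le\frac{z(u/s)}{z(1/s)}\le\max(1,1/u)\,.\label{ratio}
\end{equation}
Hence $\Phi^2\asymp z(1/s)$, and $\Phi^2\to c$ as $s\to0$. In the same way $\theta_j\sim\sqrt{\pi c_j/s}$ for the non-leading colors, which gives the first relation.

Now $\int y\,ds/s=1-c$ is finite, so $y$ cannot have a positive limit at $0$. This forces $n\ge2$ and $c=0$. The last relation then follows from \eqref{bern} and $1-e^{-u}\asymp\min(u,1)$.

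Suppose that $n=2$. Since $\ell$ is nonincreasing, $y\le2M$. Then \eqref{uvbasic} gives $z(1/s)^{1/2}\le Cz(1/s)$, so $z$ is bounded away from zero. This contradicts $z(\infty)=c=0$.
\end{proof}

\subsection{Existence of the continuum limit}

\begin{lemma}\label{barrier}
Suppose that, in an admissible solution, three colors share a coupling $g'\in(0,g_*]$. Then their common function $R$ is not $o(x^{a_*})$ at infinity. In particular it is unbounded.
\end{lemma}

\begin{proof}
Otherwise $c=0$, and $R(x)/x^{a_*}$ attains its maximum $H$ at some $x_0>0$. Then $\theta\le2\sqrt H\,\Gamma(1+a_*/2)\,s^{-a_*/2}$. Use this for two of the four factors in $\ell$, and \eqref{dom} for the other two:
\[
\ell(s)<8\pi g'H\,\Gamma(1+a_*/2)^2\,s^{-1-a_*}\,.
\]
By \eqref{bern} and \eqref{mellin}, $R(x_0)<(g'/g_*)Hx_0^{a_*}\le R(x_0)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thex}, parts (i) and (ii)]
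\emph{Compactness.} Admissible functions are $1$-Lipschitz and vanish at $0$. Any sequence of admissible solutions with $\Lambda\to\infty$ therefore has a locally uniformly convergent subsequence. By \eqref{dom}, \eqref{h} and dominated convergence, the limit is admissible with $\Lambda=\infty$. Together with Lemma \ref{basic}, this proves (i).

\emph{Existence with a cutoff.} Let $n\ge3$, $g\le g_*$ and $\Lambda<\infty$. Consider the $5$-tuples of nondecreasing concave functions with $0\le R_i\le x$ whose leading components coincide. They form a convex set, compact for locally uniform convergence. Define $\ell_i$ by \eqref{sys1} and \eqref{sys2}, and map the tuple to
\[
x-\frac1{\mathcal N_i}\int_0^\infty\ell_i(s)h(sx)\,ds\,,\qquad\mathcal N_i=\max\Big(1,\int_0^\infty s\ell_i\,ds\Big)\,.
\]
This map preserves the set. It is continuous because $\ell_i\le2g_i(2\Lambda)^4e^{-sm^2}$. By the Schauder--Tychonoff theorem it has a fixed point. That fixed point is an admissible solution with couplings $g_i/\mathcal N_i$, and it has $c_i=0$ whenever $\mathcal N_i>1$.

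The originally leading colors still share a coupling in $(0,g_*]$. If $c=0$, then $R\le\int\ell\,ds<\infty$, against Lemma \ref{barrier}. Hence $c>0$, and $\mathcal N_i=1$ for these colors. Every other color has $g_j/\mathcal N_j<g$, so Lemma \ref{comp} gives $c_j>0$ and $\mathcal N_j=1$. We have found a stable cutoff theory with the prescribed couplings.

\emph{Removal of the cutoff.} Take a convergent subsequence as above. In the limit, $R$ is unbounded by Lemma \ref{barrier}, and $R_j\ge R$ by Lemma \ref{comp}. The limit is thus a continuum solution. Since the limiting $R_i$ are strictly increasing, the inverse functions $F_i$ converge pointwise.

\emph{Uniqueness.} Let $(R_i)$ and $(\tilde R_i)$ be two continuum solutions. The number $K=\max_i\sup_x|R_i-\tilde R_i|/x^{3/2}$ is finite, since $|R_i-\tilde R_i|\le\min(x,Cx^2)$. Put $Q=\sqrt R+\sqrt{\tilde R}$, and let $U,V$ be independent standard exponential variables. By \eqref{sys2} and Lemma \ref{comp},
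\[
|\theta_j-\tilde\theta_j|\le2Ks^{-3/2}\,\mathbb E\,\frac{V^{3/2}}{Q(V/s)}\,,\qquad\frac{\theta+\tilde\theta}2=\mathbb E\,Q(U/s)\,.
\]
Interpolate linearly between the $\theta_j$ and the $\tilde\theta_j$ in $\ell_i$. The difference $\ell_i-\tilde\ell_i$ splits into four terms, each with one factor $\theta_j-\tilde\theta_j$. Among the three other factors at least one is leading. Bound the remaining two by \eqref{dom}, and use $Q(U/s)/Q(V/s)\le1+\sqrt{U/V}$. This gives
\[
|\ell_i-\tilde\ell_i|\le16\pi gKs^{-5/2}\,\mathbb E\big[V^{3/2}+V\sqrt U\,\big]=20\pi^{3/2}gK\,s^{-5/2}\,.
\]
With \eqref{mellin} and $\Gamma(-3/2)=4\sqrt\pi/3$ we find $K\le(80\pi^2g/3)K$. Hence $K=0$ for $g<3/(80\pi^2)$.
\end{proof}

\section{Ultraviolet behavior}\label{UV}

By \eqref{chain} and \eqref{ren}, the quartic vertex at $x=F_i(p)$ is $\pi^{(i)}(p)=2g_i/R_i'(x)$. Rescaling each momentum so that all slopes $dF_j/dp_j^2$ equal one at the energy $x$ gives the running coupling
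\begin{equation}
\bar g_i(x)=\frac{g_i}{R_i'(x)}\prod_{j\ne i}\sqrt{R_j'(x)}\,.\label{running}
\end{equation}
For five equal couplings this is the usual ratio of the vertex to $Z^2$. For a leading color, Lemma \ref{comp} gives
\begin{equation}
\bar g(x)\sim\hat g\,R'(x)^{(n-3)/2}\,,\qquad x\to\infty\,.\label{runlead}
\end{equation}

\begin{theorem}\label{thuv}
Consider any continuum solution, with no restriction on the size of the couplings. The non-leading colors have $F_j(p)\sim p^2/c_j$. The leading colors behave as follows.
\begin{itemize}
\item[(i)] If $n=4$ or $5$, the theory is asymptotically free:
\[
F(p)\sim p^2\,\big[2(n-3)\pi^2\hat g\ln|p|\big]^{2/(n-3)}\,,\qquad\bar g(x)\sim\frac1{(n-3)\pi^2\ln x}\,.
\]
\item[(ii)] If $n=3$, then $\hat g\le g_*$ and $\bar g(x)\to\hat g$. There is $a\in(0,1)$ with $\gamma(a)=\hat g$ such that
\[
\lim_{p\to\infty}\frac{d\ln F}{d\ln p}=\frac2a\,.
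\]
If $g\le g_*$, then $a$ is the root with $a\ge a_*$.
\end{itemize}
\end{theorem}

The first sentence follows from $c_j>0$. For the couplings $(g,g,g,0,0)$ we have $\hat g=g$, so part (ii) completes the proof of Theorem \ref{thex}(iii).

\subsection{Four or five leading colors}

\begin{proof}[Proof of Theorem \ref{thuv}(i)]
Put $\tau=\ln(1/s)$ and $\rho=M/(sN)$. Since $n\ge4$ and $z(\infty)=0$, equation \eqref{uvbasic} gives $y=\epsilon\,(M+sN)$ with $\epsilon\to0$ as $\tau\to\infty$. From $dM/d\tau=-y$ and $dN/d\tau=y/s$ we obtain
\[
\frac{d\rho}{d\tau}=\rho-\epsilon(1+\rho)^2\,,\qquad\frac{d\ln N}{d\tau}=\epsilon(1+\rho)\,,\qquad\frac{d\ln M}{d\tau}=-\epsilon\Big(1+\frac1\rho\Big)\,.
\]
For large $\tau$, the derivative $d\rho/d\tau$ has a positive lower bound while $\rho$ lies in any given compact subset of $(0,\infty)$. Hence either $\rho\to0$ or $\rho\to\infty$.

If $\rho\to0$, then $R(1/s)\asymp N(s)=s^{o(1)}$. By \eqref{uvbasic},
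\[
\ell(s)\le Cs^{-2}\big(sR(1/s)\big)^{3/2}=s^{-1/2+o(1)}\,.
\]
Then $\ell$ is integrable and $R$ is bounded, which is not the case for a continuum solution.

So $\rho\to\infty$ and $d\ln M/d\tau\to0$, which makes $M$ slowly varying at $0$. For such a function, Karamata's theorems \cite[Secs.~1.5 and 1.7]{BGT} give
\[
R'(x)=\int_0^\infty e^{-sx}dM(s)\sim M(1/x)\,,\qquad z(x)=\frac1x\int_0^xR'\sim M(1/x)\,.
\]
By \eqref{ratio} and dominated convergence, $\Phi(s)^2\sim M(s)$. The first relation in \eqref{uvbasic} now reads
\[
\frac{dM}{d\tau}=-\big(2\pi^2\hat g+o(1)\big)M^{(n-1)/2}\,.
\]
Integrating, $R'(x)\sim z(x)\sim[(n-3)\pi^2\hat g\ln x]^{-2/(n-3)}$. Inverting $p^2=xz(x)$ gives $F$, and \eqref{runlead} gives $\bar g$.
\end{proof}

\subsection{Three leading colors}

\begin{proof}[Proof of Theorem \ref{thuv}(ii)]
The limit of $\bar g$ is \eqref{runlead}. For the rest we study dilations of $R$.

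\emph{Step 1: the limiting equation.} For $n=3$, equation \eqref{uvbasic} gives $y\ge\delta(M+sN)$ on $(0,1]$ for some $\delta>0$. Thus $sM'\ge\delta M$ and $-sN'\ge\delta N$, and for $s\le u\le1$
\begin{equation}
M(us)\le u^\delta M(s)\,,\qquad N(s/u)\le u^\delta N(s)\,.\label{tails}
\end{equation}
Let $x_l\to\infty$. The functions $P_l(x)=R(x_lx)/R(x_l)$ are concave and lie between $\min(1,x)$ and $\max(1,x)$. A subsequence converges locally uniformly on $(0,\infty)$ to some $P$ with $P(1)=1$.

Write $P_l$ using \eqref{bern}, and substitute $s\to s/x_l$. By \eqref{tails} and \eqref{uvbasic}, the regions $s<u$ and $s>1/u$ contribute at most $C(1+x)u^\delta$ for large $l$. On $[u,1/u]$ we may pass to the limit, using $\ell(s)\sim2\pi\hat g\,\theta(s)^2/s$ as $s\to0$. Letting $u\to0$ gives
\begin{equation}
P=\hat g\,\mathcal TP\,,\qquad\mathcal TP(x)=8\pi\int_0^\infty\frac{ds}s\,(1-e^{-sx})\Big(\int_0^\infty e^{-v}\sqrt{P(v/s)}\,dv\Big)^2\,.\label{lim}
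\end{equation}
The operator $\mathcal T$ preserves order, is homogeneous of degree one and commutes with dilations. Its kernels are strictly positive, so two ordered solutions of \eqref{lim} that agree at one point are equal. Also $\mathcal Tx^\alpha=x^\alpha/\gamma(\alpha)$ for $0<\alpha<1$, while $\mathcal Tx^\alpha=\infty$ for $\alpha=0$ and $\alpha=1$.

\emph{Step 2: extremal sequences.} Let $2^{\alpha_+}$ and $2^{\alpha_-}$ be the upper and lower limits of $R(2x)/R(x)$ at infinity. Both exponents lie in $[0,1]$. Let $\alpha$ be one of them, and let $x_l$ realize it. For any limit $P$, the solutions $P(2x)$ and $2^\alpha P(x)$ are ordered and agree at $x=1$. They are therefore equal, and $P(x)/x^\alpha$ is periodic in $\ln x$.

Finiteness of $\mathcal TP$ forces $0<\alpha<1$. Evaluating \eqref{lim} at a maximum of $P/x^\alpha$ gives $\hat g\ge\gamma(\alpha)$, and at a minimum it gives $\hat g\le\gamma(\alpha)$. Thus $\hat g=\gamma(\alpha)\le g_*$. The multiple of $x^\alpha$ that touches $P$ from above is then a solution, so $P=x^\alpha$.

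\emph{Step 3: no oscillation.} Suppose that $\alpha_-<\alpha_+$. These are then the two roots of $\gamma=\hat g$, so $\alpha_-<a_*<\alpha_+$ and $\hat g<g_*$. Choose $u_l\to\infty$ realizing $\alpha_+$ and $v_l$ realizing $\alpha_-$, with $v_l/u_l\to\infty$. Let $x_l$ maximize $R(x)/x^{a_*}$ on $[u_l,v_l]$.

By Step 2, the dilations of this ratio converge to an increasing power around $u_l$ and to a decreasing power around $v_l$. Hence $x_l/u_l\to\infty$ and $v_l/x_l\to\infty$. Any limit $P$ along $x_l$ therefore satisfies $P\le x^{a_*}$ everywhere. Then $1=\hat g\,\mathcal TP(1)\le\hat g/g_*$, a contradiction.

So $\alpha_-=\alpha_+=:a$, every sequence is extremal, and $R(\lambda x)/R(\lambda)\to x^a$ as $\lambda\to\infty$. Concavity lets us differentiate this limit, giving $xR'(x)/R(x)\to a$. This is the statement about $F$. If $g\le g_*$, Lemma \ref{barrier} excludes $a<a_*$.
\end{proof}

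\section{Conclusion and discussion}\label{concl}

The absence of non-Gaussian fixed points reported in \cite{LOS} holds for the fully colored model without a derivative expansion and for any regulator shape. The number of interactions, however, changes the theory completely. For $0<g\le g_*$, a continuum limit exists if and only if the largest coupling is carried by at least three colors. The theory is then asymptotically free for four or five such colors, and approaches the scaling form \eqref{scaling} for three.

The mechanism is already visible at first order, where $R_i'=1-2\pi^2g_i\ln(1+x/m^2)$. With $x=k^2\gg m^2$, equation \eqref{running} gives
\begin{equation}
k\frac{d\bar g_i}{dk}=2\pi^2\bar g_i\Big(3\bar g_i-\sum_{j=1}^5\bar g_j\Big)+\dots
\end{equation}
The interaction of color $i$ renormalizes only $p_i^2$, and differences between couplings grow towards the UV. A single wave function common to all colors hides this. For one interaction the first-order formula for $R'$ is exact, and the vertex has a Landau pole at $x=m^2(e^{1/(2\pi^2g)}-1)$. For the couplings $(g,g,g,0,0)$ the running coupling \eqref{running} is exactly constant.

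The results concern the melonic sector in the symmetric phase, with continuous momenta and a quartic bare action. They do not address fixed points with independent higher-order couplings, such as those sought in \cite{JT}. For three interacting colors we have constructed the scale-invariant solutions without regulator, but we have not shown that every regulator admits a corresponding profile at $k>0$. For $n\ge3$ and $g>g_*$, Theorem \ref{thuv} describes any continuum limit that exists, but we have decided existence only for $(g,g,g,0,0)$.

\begin{thebibliography}{99}

\bibitem{Wetterich} C.~Wetterich, \emph{Exact evolution equation for the effective potential}, Phys. Lett. B \textbf{301}, 90 (1993).

\bibitem{Morris} T.~R.~Morris, \emph{The exact renormalisation group and approximate solutions}, Int. J. Mod. Phys. A \textbf{9}, 2411 (1994).

\bibitem{BBO} D.~Benedetti, J.~Ben Geloun and D.~Oriti, \emph{Functional renormalisation group approach for tensorial group field theory: a rank-3 model}, arXiv:1411.3180.

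\bibitem{EVE} V.~Lahoche and D.~Ousmane Samary, arXiv:1809.00247, arXiv:1809.06081 and arXiv:1904.05655.

\bibitem{LOS} V.~Lahoche and D.~Ousmane Samary, \emph{Pedagogical comments about nonperturbative Ward-constrained melonic renormalization group flow}, arXiv:2001.00934.

\bibitem{ART} R.~C.~Avohou, V.~Rivasseau and A.~Tanasa, \emph{Renormalization and Hopf algebraic structure of the 5-dimensional quartic tensor field theory}, arXiv:1507.03548.

\bibitem{Riv} V.~Rivasseau, \emph{Why are tensor field theories asymptotically free?}, arXiv:1507.04190.

\bibitem{RVT} V.~Rivasseau and F.~Vignes-Tourneret, \emph{Can we make sense out of ``Tensor Field Theory''?}, SciPost Phys. Core \textbf{4}, 029 (2021), arXiv:2101.04970.

\bibitem{OPVW} D.~Ousmane Samary, C.~I.~P\'erez-S\'anchez, F.~Vignes-Tourneret and R.~Wulkenhaar, \emph{Correlation functions of a just renormalizable tensorial group field theory: the melonic approximation}, arXiv:1411.7213.

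\bibitem{LOSd} V.~Lahoche and D.~Ousmane Samary, \emph{Large-$d$ behavior of the Feynman amplitudes for a just-renormalizable tensorial group field theory}, arXiv:1911.08601.

\bibitem{Pascalie} R.~Pascalie, \emph{A solvable tensor field theory}, arXiv:1903.02907.

\bibitem{BGOS} J.~Ben Geloun and D.~Ousmane Samary, \emph{3D tensor field theory: renormalization and one-loop $\beta$-functions}, Ann. Henri Poincar\'e \textbf{14}, 1599 (2013), arXiv:1201.0176.

\bibitem{JT} L.~Juliano and J.~Th\"urigen, \emph{New fixed points from melonic interactions}, arXiv:2406.01368.

\bibitem{GHW} H.~Grosse, A.~Hock and R.~Wulkenhaar, \emph{Solution of the self-dual $\Phi^4$ QFT-model on four-dimensional Moyal space}, arXiv:1908.04543.

\bibitem{DGMR} M.~Disertori, R.~Gurau, J.~Magnen and V.~Rivasseau, \emph{Vanishing of beta function of non commutative $\Phi^4_4$ theory to all orders}, Phys. Lett. B \textbf{649}, 95 (2007).

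\bibitem{DS} D.~Drasin and D.~F.~Shea, \emph{Convolution inequalities, regular variation and exceptional sets}, J. Analyse Math. \textbf{29}, 232 (1976).

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation} (Cambridge University Press, 1987).

\end{thebibliography}

\end{document}
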